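\documentclass[11pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\neigh}{\widetilde{N}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{Large sets of small VC-dimension in finite field distance graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct sets of $q^{11/6}$ points in $\F_q^2$ whose distance graphs have VC-dimension only $2$. This comes within $1/24$ of the exponent $15/8$ at which Fitzpatrick, Iosevich, McDonald and Wyman guarantee VC-dimension $3$. We also show that their exponent $7/4$ for $4$-cycles is sharp. These examples use the anisotropic distance over fields of square order. For the sum of two squares we obtain VC-dimension $2$ with $q^{16/9}$ points for infinitely many $q$, and with $q^{5/3-o(1)}$ points for all $q$. Finally, we reduce every even dimension $d$ to the plane. Over all nondegenerate forms, the critical exponent for VC-dimension $3$ lies between $\frac d2+\frac56$ and $\frac d2+\frac78$, and the one for Littlestone dimension $3$ is exactly $\frac d2+\frac34$.
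\end{abstract}

\maketitle

\section{Introduction}

The difficulty of learning a class of functions is governed by its VC-dimension when the examples are random, and by its Littlestone dimension \cite{Lit} when they are chosen by an adversary. We recall both notions.

\begin{dfn}
Let $\cH\subset\{0,1\}^X$. A finite set $T\subset X$ is \textbf{shattered} if every function $T\to\{0,1\}$ is the restriction of a member of $\cH$. The \textbf{VC-dimension} of $\cH$ is the maximum size of a shattered set.

The \textbf{Littlestone dimension} is defined recursively. It is at least $0$ if $\cH$ is nonempty. It is at least $k+1$ if, for some $x\in X$, both $\{h\in\cH:h(x)=0\}$ and $\{h\in\cH:h(x)=1\}$ have Littlestone dimension at least $k$.
\end{dfn}

The Littlestone dimension is never smaller than the VC-dimension. By the VC-dimension or Littlestone dimension of a graph we mean that of the indicator functions of its open neighborhoods $N(y)$. Neither increases on passing to an induced subgraph.

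Two variants will also appear. Haussler and Welzl \cite{HW} use the closed neighborhoods $N[y]=N(y)\cup\{y\}$. McDonald Bakas, Diallo and McDonald \cite{BDM} require each subset of $T$ to have the form $N(y)\cap T$ with $y\notin T$. In that case we say that $T$ is \textbf{shattered from outside}.

Throughout, $q$ is a power of an odd prime, $d=2m$ is even, $Q$ is a nondegenerate quadratic form on $\F_q^d$, and $t\in\F_q\setminus\{0\}$.

\begin{dfn}
The \textbf{sphere} of radius $t$ is $S_t=\{x\in\F_q^d:Q(x)=t\}$. The \textbf{distance graph} $G_t(E)$ of a set $E\subset\F_q^d$ has vertex set $E$, with $x\sim y$ when $x-y\in S_t$.
\end{dfn}

Up to a linear change of variables there are two choices of $Q$. The form is \textbf{split} if it vanishes on a subspace of dimension $m$, and \textbf{nonsplit} otherwise. A nonsplit plane is anisotropic, as the Euclidean plane is. The sum of squares $x_1^2+\dots+x_d^2$ is nonsplit exactly when $q\equiv3$ and $d\equiv 2\pmod 4$.

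The VC-dimension of distance graphs was first studied by Fitzpatrick, Iosevich, McDonald and Wyman \cite{FIMW}. For the sum of two squares, they proved that $G_t(E)$ has VC-dimension at least $2$ when $|E|\geq Cq^{3/2}$, contains a $4$-cycle when $|E|\geq Cq^{7/4}$, and has the maximal VC-dimension $3$ when $|E|\geq Cq^{15/8}$. The first exponent is the one in the theorem of Iosevich and Rudnev \cite{IR}, which supplies a single edge. They asked whether the gap between $3/2$ and $15/8$ is genuine, that is, whether the VC-dimension can drop below $3$ for sets much smaller than $q^{15/8}$.

Later work has concentrated on sufficient conditions. Diallo and McDonald \cite{DM} extended the exponent $15/8$ to other conics and to Salem sets. Pham \cite{Pham} states the exponent $13/7$; see Remark \ref{rmk: Pham}. Higher dimensions and pseudo-random graphs are treated in \cite{Asc,PSTT}. Most recently, it was shown in \cite{BDM} that $|E|>Cq^{(d+2)/2}$ forces VC-dimension at least $3$ when $d\geq4$, and the sharpness of this exponent was left open. We know of no earlier planar example of VC-dimension at most $2$ with an exponent larger than $3/2$.

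We show that most of the gap is genuine. For $q=p^n$ with $p$ prime, write
\[
\Lambda(q)=\min(p^2,16^n).
\]
This quantity is bounded if either $p$ or $n$ is bounded. In general $\Lambda(q)\leq e^{3\sqrt{\log q}}=q^{o(1)}$.

\begin{thm}\label{thm: main}
Let $d\geq2$ be even, and suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $\theta=1$;
\item $\theta=2/3$ and $q$ is a cube;
\item $\theta=1/2$, $q$ is a square and $Q$ is nonsplit.
\end{enumerate}
Then for every $t\neq0$ there are sets $E,E'\subset\F_q^d$ with
\[
|E|\gtrsim \frac{q^{\frac d2+1-\frac\theta3}}{\Lambda(q)},\qquad
|E'|\gtrsim \frac{q^{\frac d2+1-\frac\theta2}}{\Lambda(q)},
\]
such that $G_t(E)$ has VC-dimension at most $2$ and $G_t(E')$ has Littlestone dimension at most $2$. When $d=2$, the graph $G_t(E')$ has no $4$-cycle.
\end{thm}

In the plane, the three cases give the exponents $5/3$, $16/9$ and $11/6$ for $E$. Cases (a) and (b) apply to the sum of squares, while case (c) does not. In the opposite direction we have the following.

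\begin{thm}\label{thm: upper}
For every even $d\geq2$ there is a constant $C=C_d$ such that the following hold for all $q$, $Q$, $t\neq0$ and $E\subset\F_q^d$.
\begin{enumerate}[(a)]
\item If $|E|>Cq^{\frac d2+\frac78}$, then some triple is shattered from outside in $G_t(E)$.
\item If $|E|>Cq^{\frac d2+\frac34}$, then $G_t(E)$ has Littlestone dimension at least $3$.
\end{enumerate}
\end{thm}

For $d=2$ this follows from the argument of \cite{FIMW}. For even $d\geq4$, part (a) lowers the exponent $\frac d2+1$ of \cite{BDM}. The proof rests on a structure theorem (Theorem \ref{thm: structure}), which shows that the extremal problem in every even dimension is equivalent to the planar one.

To summarize these results, call the \textbf{critical exponent} of a property the infimum of those $s$ such that, for all large $q$, all $Q$ and all $t\neq0$, the property holds for $G_t(E)$ whenever $|E|\geq q^s$.

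\begin{cor}\label{cor: VC}
In every even dimension $d$, the critical exponent for VC-dimension at least $3$ lies in $[\frac d2+\frac56,\frac d2+\frac78]$. If only the sum of squares is allowed, it lies in $[\frac d2+\frac79,\frac d2+\frac78]$.
\end{cor}

\begin{cor}\label{cor: exact}
In every even dimension $d$, the critical exponent for Littlestone dimension at least $3$ is exactly $\frac d2+\frac34$. In the plane, the critical exponent is exactly $7/4$ both for containing a $4$-cycle and for having VC-dimension at least $3$ with respect to closed neighborhoods.
\end{cor}

We do not determine the exact exponent in Corollary \ref{cor: VC}. In Section \ref{sec: sharp} we relate the remaining gap to an extremal problem about Hilbert cubes.

The idea of the construction is as follows. A shattered triple in the plane always produces seven vertices of a parallelepiped whose edges lie on $S_t$. We divide the plane by a large additive subgroup that misses $S_t$, so that none of these edges collapses. In the quotient we place an elliptic paraboloid, which contains no such seven points, and we take its preimage.

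\subsection{Notation and terminology}

We write $B$ for the symmetric bilinear form with $B(x,x)=Q(x)$, and orthogonality refers to $B$. A subspace is \textbf{totally isotropic} if $Q$ vanishes on it. The \textbf{direction space} of a set $U$ is the span of $U-U$. For a set of vertices $T$, we write $\neigh(T)$ for the set of their common neighbors. The number of pairs $(x,y)\in A_1\times A_2$ with $x-y\in S_t$ is denoted $e(A_1,A_2)$. Constants implied by $\lesssim$, $\gtrsim$ and $\approx$ depend at most on $d$. Standard facts on quadratic forms and character sums may be found in \cite[Chapters 5 and 6]{LN}.

\begin{dfn}
Let $j\in\{2,3\}$. A \textbf{$j$-corner} in an abelian group is a configuration
\[
y,\qquad y+a_i\quad(1\leq i\leq j),\qquad y+a_i+a_k\quad(1\leq i<k\leq j),
\]
where $a_1,\dots,a_j$ are nonzero. The $a_i$ need not be distinct.
\end{dfn}

Thus a $2$-corner is a parallelogram, and a $3$-corner is a three-dimensional Hilbert cube with one vertex removed.

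\section{Intersections of spheres with subgroups and subspaces}

We begin with the intersection of two circles.

\begin{lem}\label{lem: two circles}
Let $d=2$. Two distinct points $x_1,x_2$ have at most two common neighbors in $G_t(\F_q^2)$. If $y\neq y'$ are both common neighbors, then $y+y'=x_1+x_2$.
\end{lem}

\begin{proof}
Put $v=(x_1-x_2)/2$. The point $\frac12(x_1+x_2)+w$ is a common neighbor exactly when $w\in v^\perp$ and $Q(w)=t-Q(v)$. If $Q(v)=0$, then $v^\perp=\F_qv$ is totally isotropic, and there is no solution because $t\neq0$. Otherwise $Q$ is nondegenerate on the line $v^\perp$, and any two solutions differ by a sign.
\end{proof}

The next lemma provides the subgroups for our construction.

\begin{lem}\label{lem: subgroup}
Let $d=2$, and let $\theta$ be as in Theorem \ref{thm: main}. For every $t\neq0$ there is an additive subgroup $H\subset\F_q^2$ of index $q^\theta$ with $H\cap S_t=\varnothing$.
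\end{lem}

\begin{proof}
For $\mu\neq0$, the binary forms $Q$ and $\mu Q$ have the same discriminant modulo squares, so they are equivalent. Hence any two circles of nonzero radius are linear images of one another, and it suffices to treat one value of $t$.

\textbf{(a):} Choose $v$ with $Q(v)\neq0$, and choose $t$ so that $t/Q(v)$ is a nonsquare. Take $H=\F_qv$.

\textbf{(b):} Let $q=r^3$. A nonsquare $\nu$ of $\F_r$ remains a nonsquare in $\F_q$, so we may assume that $Q(x)=x_1^2+\gamma x_2^2$ with $\gamma\in\F_r\setminus\{0\}$. Fix $\xi\in\F_q\setminus\F_r$, so that $1,\xi,\xi^2$ is a basis over $\F_r$. Set
\[
H=\{u+\xi v:u,v\in\F_r^2\},\qquad t=\nu\gamma+\xi^2 .
\]
The index of $H$ is $r^2$. We have $Q(u+\xi v)=Q(u)+2B(u,v)\xi+Q(v)\xi^2$. If this equals $t$, then comparing coefficients gives
\[
\nu\gamma=Q(u)Q(v)-B(u,v)^2=\gamma\det(u,v)^2,
\]
which is impossible.

\textbf{(c):} Let $q=r^2$. We may identify the plane with $\F_{r^4}$ in such a way that $Q(z)=z^{q+1}$. Take $t=1$, and let $H$ be the kernel of the trace $\Tr:\F_{r^4}\to\F_r$. Its index is $r$. Let $z\in S_1$ and $w=z^r$. The conjugates of $z$ over $\F_r$ are $z,w,z^{-1},w^{-1}$, so
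\[
\Tr(z)=\frac{(z+w)(zw+1)}{zw}.
\]
Suppose this vanishes. Then $z^r=-z$ or $z^r=-z^{-1}$. In both cases, raising to the power $r$ again gives $z^q=z$. Hence $z^2=1$ and $z=w=\pm1$. But then $\Tr(z)=\pm4\neq0$.
\end{proof}

The subgroup in (b) is a version of the example of Murphy and Petridis \cite{MP}. The computation in (c) reflects a classical fact: the points of $S_1$ determine an elliptic quadric in projective three-space over $\F_r$ (see \cite{Ebert}), and $H$ is one of its tangent planes.

In higher dimensions we will need to recognize large complete bipartite graphs. The following two lemmas are in the spirit of \cite[Section 2]{BDM}. We note first that
\begin{equation}\label{eq: isotropic}
\text{if $L$ is totally isotropic and orthogonal to some $v$ with $Q(v)\neq0$, then $\dim L\leq m-1$.}
\end{equation}
Indeed, $v^\perp$ is a nondegenerate space of dimension $2m-1$.

\begin{lem}\label{lem: affine}
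Let $A$ be an affine subspace with direction space $L$ of dimension $k$, and let $z\in\F_q^d$. If $|A\cap(z+S_t)|>2q^{k-1}$, then $L$ is totally isotropic, $L$ is orthogonal to $a-z$ for every $a\in A$, and $k\leq m-1$.
\end{lem}

\begin{proof}
Fix $a\in A$ and consider the polynomial $Q(v)+2B(v,a-z)+Q(a-z)-t$ in $v\in L$. A nonzero polynomial of degree at most $2$ has at most $2q^{k-1}$ zeros on $L$. So all three homogeneous parts vanish. The bound on $k$ follows from \eqref{eq: isotropic}.
\end{proof}

\begin{lem}\label{lem: biclique}
Let $m\geq2$. Suppose that $|U|>2q^{m-2}$, that $|W|>2q^{m-1}$, and that $u\sim w$ for all $u\in U$ and $w\in W$. Then the direction space $L$ of $U$ is totally isotropic of dimension $m-1$, and $W\subset u+L^\perp$ for every $u\in U$.
\end{lem}

\begin{proof}
For $u,u'\in U$ and $w,w'\in W$ we have
\[
0=Q(u-w)-Q(u'-w)-Q(u-w')+Q(u'-w')=-2B(u-u',w-w').
\]
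Thus the direction spaces of $U$ and $W$ are orthogonal. Let $k$ be the dimension of the latter. Since $|W|>2q^{m-1}$, we have $k\geq m$. As $W$ lies on a sphere, Lemma \ref{lem: affine} gives $|W|\leq2q^{k-1}$, and so $k\geq m+1$. Therefore $\dim L\leq m-1$, and equality holds because $|U|>q^{m-2}$. To finish, apply Lemma \ref{lem: affine} to the affine span of $U$, with each $w\in W$ as center.
\end{proof}

Totally isotropic subspaces $L$ of dimension $m-1$ exist for both types of form. For any such $L$, the form $Q$ induces a nondegenerate form on the plane $L^\perp/L$, which is split exactly when $Q$ is. If $\pi:L^\perp\to L^\perp/L$ is the quotient map, then
\begin{equation}\label{eq: quotient}
x\sim y\quad\text{if and only if}\quad\pi(x)\sim\pi(y)\qquad(x,y\in L^\perp).
\end{equation}

\section{Proof of Theorem \ref{thm: main}}

\subsection{Lemmas}

We first translate the graph-theoretic conditions into additive ones.

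\begin{lem}\label{lem: corners}
Let $E\subset\F_q^2$.
\begin{enumerate}[(a)]
\item If $G_t(E)$ has VC-dimension at least $3$, then $E$ contains a $3$-corner with all $a_i\in S_t$.
\item If $G_t(E)$ has a $4$-cycle, then $E$ contains a $2$-corner with all $a_i\in S_t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\{x_1,x_2,x_3\}$ be shattered. Choose $y\in E$ adjacent to all three points, and put $a_i=x_i-y$. For $i<k$, choose $y_{ik}\in E$ adjacent to $x_i$ and $x_k$ but not to the third point. Then $y_{ik}\neq y$, so Lemma \ref{lem: two circles} gives $y_{ik}=y+a_i+a_k$. This proves (a). Part (b) is immediate from the same lemma.
\end{proof}

\begin{lem}\label{lem: no C4}
A graph with no $4$-cycle has Littlestone dimension at most $2$. Its closed neighborhoods have VC-dimension at most $2$.
\end{lem}

\begin{proof}
Suppose the Littlestone dimension is at least $3$. Following the branch $h(x)=1$ twice, we find distinct vertices $x_1,x_2$ lying in two distinct neighborhoods. This gives a $4$-cycle.

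Suppose next that closed neighborhoods shatter $T=\{x_1,x_2,x_3\}$. Each pair from $T$ lies in two distinct closed neighborhoods, so a nonadjacent pair would give a $4$-cycle. Hence $T$ is a triangle. A vertex $z$ with $N[z]\cap T=\{x_1,x_2\}$ must then lie outside $T$, and $z,x_1,x_3,x_2$ is a $4$-cycle.
\end{proof}

We now construct large sets without corners. For $j=2$ this is the parabola of Erd\H{o}s and Tur\'an \cite{ET}. For $j=3$, the exponent $2/3$ is that of the constructions of Katz, Krop and Maggioni \cite{KKM} and Cilleruelo \cite{Cil}, which exclude all eight vertices of a box or a cube. Here we must exclude seven of them.

\begin{lem}\label{lem: paraboloid}
Let $s$ be an odd prime power and $j\in\{2,3\}$. The group $\F_s^j$ contains a set of $s^{j-1}$ points with no $j$-corner.
\end{lem}

\begin{proof}
Since $j-1\leq2$, there is a symmetric bilinear form $\beta$ on $\F_s^{j-1}$ with $\beta(u,u)\neq0$ for all $u\neq0$. Let
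\[
A=\{(u,\beta(u,u)):u\in\F_s^{j-1}\}.
\]
Suppose $A$ contains a $j$-corner, and write $y=(u,\beta(u,u))$ and $a_i=(v_i,w_i)$. Each $v_i$ is nonzero, since $y$ and $y+a_i$ are distinct points on the graph of a function. For $i<k$, the last coordinate of the identity $(y+a_i+a_k)-(y+a_i)-(y+a_k)+y=0$ reads $2\beta(v_i,v_k)=0$. So $v_1,\dots,v_j$ are pairwise orthogonal, with $\beta(v_i,v_i)\neq0$. Such vectors are linearly independent, which is impossible in dimension $j-1$.
\end{proof}

\begin{lem}\label{lem: all groups}
Let $p$ be an odd prime, $K=p^k$ and $j\in\{2,3\}$. The group $\F_p^k$ contains a set $A$ with no $j$-corner such that $|A|\gtrsim K^{1-1/j}/\Lambda(K)$. If $j$ divides $k$, we may take $|A|=K^{1-1/j}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem: paraboloid} in a subgroup isomorphic to $\F_s^j$, where $s=p^{\lfloor k/j\rfloor}$. (If $k<j$, take a single point.) This gives $|A|\geq K^{1-1/j}p^{-2}$, with no loss when $j$ divides $k$. It remains to obtain $|A|\geq K^{1-1/j}16^{-k}$, and we may assume $p\geq512$.

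By Bertrand's postulate there is an odd prime $\ell$ with $p^{1/j}/4<\ell\leq p^{1/j}/2$. Using representatives $0\leq u_i<\ell$, define
\[
\phi:\F_\ell^j\to\F_p,\qquad \phi(u_0,\dots,u_{j-1})=\sum_iu_i(2\ell)^i .
\]
Adding two such integers produces no carries in base $2\ell$, and the sum is less than $(2\ell)^j\leq p$. Hence $\phi$ is injective, and $\phi(u)+\phi(v)=\phi(u')+\phi(v')$ implies $u+v=u'+v'$. The same is true of the map $(\F_\ell^j)^k\to\F_p^k$ obtained by applying $\phi$ in each coordinate.

A $j$-corner is described by relations of this form, together with the conditions $y+a_i\neq y$. So the image of a set with no $j$-corner has no $j$-corner. Identify $(\F_\ell^j)^k$ with $\F_{\ell^k}^j$ and apply Lemma \ref{lem: paraboloid}. We obtain a set of size $\ell^{k(j-1)}\geq K^{1-1/j}16^{-k}$.
\end{proof}

\subsection{Preimages}

\begin{proof}[Proof of Theorem \ref{thm: main}, $d=2$ case]
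Let $H$ be the subgroup from Lemma \ref{lem: subgroup}, and let $\tau:\F_q^2\to\F_q^2/H$ be the quotient map. The quotient is a vector space over $\F_p$ of order $K=q^\theta$, and $\Lambda(K)\leq\Lambda(q)$. For $j\in\{2,3\}$, let $A_j$ be the subset of the quotient given by Lemma \ref{lem: all groups}. Put $E_j=\tau^{-1}(A_j)$. Then
\[
|E_j|=q^{2-\theta}|A_j|\gtrsim q^{2-\theta/j}/\Lambda(q).
\]
Suppose $E_j$ contained a $j$-corner with all $a_i\in S_t$. Since $H$ misses $S_t$, each $\tau(a_i)$ would be nonzero, and the image of the corner would be a $j$-corner in $A_j$. So no such corner exists.

By Lemma \ref{lem: corners}, the graph $G_t(E_3)$ has VC-dimension at most $2$, and $G_t(E_2)$ has no $4$-cycle. By Lemma \ref{lem: no C4}, we may take $E=E_3$ and $E'=E_2$.
\end{proof}

There is no loss at all when $K$ is a $j$th power. For instance, if $q$ is a sixth power in case (c), then $|E|=q^{11/6}$. If $q$ is a ninth power in case (b), then $|E|=q^{16/9}$.

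\begin{proof}[Proof of Theorem \ref{thm: main}, $d\geq4$ case]
We add isotropic directions, as in \cite{HIKR}. Let $L$ and $\pi$ be as in \eqref{eq: quotient}, and let $F$ be any subset of the plane $L^\perp/L$. The set $\pi^{-1}(F)$ has $q^{m-1}|F|$ points. By \eqref{eq: quotient}, its neighborhood functions are exactly those of $F$ composed with $\pi$. Repeating points of the domain changes neither the VC-dimension nor the Littlestone dimension. Taking for $F$ the two planar examples completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm: upper}}

\subsection{Lemmas}

We use the edge estimate of Iosevich and Rudnev \cite{IR}. We include the proof, since we need it for both types of form. Write
\[
\rho=|S_t|/q^d,\qquad\lambda=q^{(d-1)/2}.
\]

\begin{lem}\label{lem: mixing}
We have $|S_t|=q^{d-1}\pm q^{m-1}$, so that $\frac2{3q}\leq\rho\leq\frac4{3q}$. For all $A_1,A_2\subset\F_q^d$,
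\[
\bigl|e(A_1,A_2)-\rho|A_1||A_2|\bigr|\leq2\lambda\sqrt{|A_1||A_2|}.
\]
\end{lem}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $\F_q$. As $d$ is even, $\sum_x\psi(sQ(x))=\epsilon q^m$ for all $s\neq0$, where the sign $\epsilon$ depends only on $Q$. Completing the square gives
\[
\sum_{x\in S_t}\psi(2B(x,\xi))=q^{d-1}\mathbf 1_{\xi=0}+\epsilon q^{m-1}\sum_{s\neq0}\psi\bigl(-st-Q(\xi)/s\bigr).
\]
Taking $\xi=0$ gives $|S_t|$. For $\xi\neq0$, Weil's bound for Kloosterman sums shows that the right side is at most $2\lambda$ in absolute value. The estimate now follows from Plancherel's theorem and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma is the pigeonhole argument of \cite{FIMW}.

\begin{lem}\label{lem: cubes}
Let $k\in\{2,3\}$, and let $E\subset\F_q^2$ satisfy $|E|>Cq^{2-2^{-k}}$ with $C$ sufficiently large. Then there is $V\subset E$ with $|V|\geq|E|/2$ such that $G_t(V)$ has minimum degree at least $7$. Moreover, there are $y\in V$ and $a_1,\dots,a_k\in S_t$ such that
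\[
y+\sum_{i\in I}a_i\in V\quad\text{for all }I\subset\{1,\dots,k\},\qquad a_i\pm a_j\notin S_t\cup\{0\}\quad\text{for }i\neq j.
\]
\end{lem}

\begin{proof}
Delete vertices of degree at most $6$ one at a time, for as long as possible, and let $V$ be what remains. The deleted set $T$ satisfies $e(T,T)\leq12|T|$. Lemma \ref{lem: mixing} then gives $|T|\lesssim q^{3/2}$, so $|V|\geq|E|/2$.

Let $C_0$ be a large constant. Suppose that $|F|=\delta q^2$ with $\delta\geq C_0q^{-1/2}$, and that $Z\subset S_t$ has at most $12$ points. By Lemma \ref{lem: mixing},
\[
\sum_{a\in S_t\setminus Z}|F\cap(F-a)|\geq\rho|F|^2-(2\sqrt q+12)|F|\geq\tfrac12\rho|F|^2 .
\]
Hence some $a\in S_t\setminus Z$ satisfies $|F\cap(F-a)|\geq\frac12\delta^2q^2$.

Start with $F=V$ and apply this $k$ times, replacing $F$ by $F\cap(F-a)$ each time. The hypothesis on $|E|$ ensures that the density condition holds at every step. By Lemma \ref{lem: two circles}, each vector already chosen rules out at most $6$ later choices, and we put these in $Z$. Finally, let $y$ be any point of the last set.
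\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}, $d=2$ case]
We work in the graph $G_t(V)$ given by Lemma \ref{lem: cubes}, and write $x_i=y+a_i$. All degrees lie between $7$ and $q+1$. Two distinct vertices have at most two common neighbors, and $|V|>3(q+2)$.

\textbf{(a):} Take $k=3$. The points $x_1,x_2,x_3$ are distinct and pairwise nonadjacent, and $y$ is adjacent to all of them. The vertex $y+a_i+a_j$ differs from $y$ and is adjacent to $x_i$ and $x_j$. It is not adjacent to the third point, since it would then have three common neighbors with $y$. Each $x_i$ has a neighbor adjacent to neither of the other two. None of these witnesses belongs to the triple, because the triple spans no edge. Finally, some vertex lies outside all three sets $N[x_i]$.

\textbf{(b):} Take $k=2$. Divide $V$ into four classes according to adjacency with $x_1$ and $x_2$. The class adjacent to both contains $y$ and $y+a_1+a_2$, and each other class also has at least two vertices. Distinct vertices have distinct neighborhoods, so each class gives a family of Littlestone dimension at least $1$. Splitting at $x_1$ and then at $x_2$ shows that the Littlestone dimension is at least $3$.
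\end{proof}

\subsection{Reduction to the plane}

The next result is a converse to the use of isotropic directions in Section 3.

\begin{thm}\label{thm: structure}
For every even $d=2m\geq4$ there is a constant $C=C_d$ with the following property. Suppose that $E\subset\F_q^d$ satisfies $|E|>Cq^{(d+1)/2}$, and that no triple is shattered from outside in $G_t(E)$. Then $G_t(E)$ has an induced subgraph isomorphic to $G_t(F)$, where $F$ is a subset of a plane of the same type as $Q$, and
\[
|F|\gtrsim|E|/q^{m-1}.
\]
\end{thm}

As in \cite{BDM}, we study the stars whose leaves fail to be shattered. We show that they produce large complete bipartite graphs, and then that the isotropic subspaces attached to these graphs by Lemma \ref{lem: biclique} often coincide.

Fix $E$ as in the theorem, and put $D=|E|/q$, so that $D>C\lambda$. Since $|E|\leq q^d$, taking $C$ large also makes $q$ large.

We first make the degrees comparable. Let $T$ be the set of vertices of degree greater than $2D$. Lemma \ref{lem: mixing} gives $2D|T|\leq\frac43D|T|+2\lambda\sqrt{|T||E|}$, so $|T|\leq9|E|/C^2\leq|E|/2$. By the same lemma, $e(E\setminus T,E\setminus T)\geq|E|D/8$. Now repeatedly delete vertices of degree less than $D/32$ from $E\setminus T$. This leaves a set $V$ such that
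\begin{equation}\label{eq: regular}
e(V,V)\geq|E|D/16,\qquad|V|\geq|E|/32,\qquad D/32\leq|N(x)|\leq2D\quad(x\in V).
\end{equation}
Here and for the rest of this subsection, neighborhoods are taken in $G_t(V)$. Define
\[
\cl(x_1,x_2)=\neigh\bigl(\neigh(\{x_1,x_2\})\bigr).
\]
This set contains $x_1$ and $x_2$. For a set $R$ of ordered pairs of adjacent vertices, define
\[
R(x_1,x_2)=\{z:(z,x_1)\in R\text{ and }(z,x_2)\in R\}.
\]
Every point of $R(x_1,x_2)$ is adjacent to every point of $\cl(x_1,x_2)$.

\begin{lem}\label{lem: stars}
Let $\alpha>0$ and $\eta=\alpha^3/50$, and suppose that $C$ is sufficiently large in terms of $\alpha$ and $d$. If $|R|\geq\alpha|E|D$, then there are at least $\eta|E|D^2$ triples $(z,x_1,x_2)$ with
\[
z\in R(x_1,x_2),\qquad|R(x_1,x_2)|\geq\eta D/q,\qquad|\cl(x_1,x_2)|\geq\eta D.
\]
\end{lem}

\begin{proof}
By a \textbf{star} we mean a tuple $(z;x_1,x_2,x_3)$ with $(z,x_i)\in R$ for each $i$. By convexity there are at least $\alpha^3|E|D^3$ stars.

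Call a pair $(x,x')$ \textbf{close} if $x\sim x'$ or $|N(x)\cap N(x')|\geq D/100$. This includes the case $x=x'$. We claim that each $N(z)$ contains few close pairs. By Lemma \ref{lem: mixing}, the number of adjacent pairs in $N(z)$ is at most $4\rho D^2+4\lambda D$. For fixed $x$, let $T_x$ be the set of $x'$ with $|N(x)\cap N(x')|\geq D/100$. Then
\[
|T_x|D/100\leq e(T_x,N(x))\leq2\rho D|T_x|+2\lambda\sqrt{2D|T_x|},
\]
so $|T_x|\lesssim\lambda^2/D\leq D/C^2$. Thus $N(z)$ contains $O((q^{-1}+C^{-1})D^2)$ close pairs. When $C$ is large, it follows that at least $\frac12\alpha^3|E|D^3$ stars have no close pair of leaves.

Consider such a star. Its center is adjacent to all three leaves. By \eqref{eq: regular}, each leaf has a neighbor adjacent to neither of the other leaves, and some vertex lies outside all three sets $N[x_i]$. Since the leaves span no edge, a vertex adjacent to a leaf is not itself a leaf. But the leaves are not shattered from outside, so the witness for some pair must be missing. In other words, one leaf is adjacent to every common neighbor of the other two.

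By symmetry, at least $\frac16\alpha^3|E|D^3$ stars satisfy $x_3\in\cl(x_1,x_2)$. Among these, the number with $|R(x_1,x_2)|<\eta D/q$ is at most
\[
|E|^2\cdot(\eta D/q)\cdot2D=2\eta|E|D^3,
\]
and the number with $|\cl(x_1,x_2)|<\eta D$ is at most
\[
|E|\cdot(2D)^2\cdot\eta D=4\eta|E|D^3.
\]
At least $2\eta|E|D^3$ stars remain, and each triple $(z,x_1,x_2)$ extends to at most $2D$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: structure}]
We apply Lemma \ref{lem: stars} twice, obtaining absolute constants $\eta_1$ and $\eta_2$. Since $D>Cq^{m-1/2}$, we may assume that $\eta_iD/q>2q^{m-2}$ and $\eta_iD>2q^{m-1}$. Lemma \ref{lem: biclique} then applies to the pair $U=R(x_1,x_2)$, $W=\cl(x_1,x_2)$ arising from any of the resulting triples.

\textbf{Step I: attaching a subspace to many vertices.} Let $R$ consist of all adjacent pairs in $V$, and take $\alpha=1/16$. Let $Y$ be the set of first entries of the resulting triples. A vertex is the first entry of at most $4D^2$ triples, so $|Y|\geq\eta_1|E|/4$. For each $y\in Y$, choose one such triple and apply Lemma \ref{lem: biclique}. We obtain a totally isotropic subspace $L_y$ of dimension $m-1$ and a set $W_y$ with
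\[
W_y\subset N(y)\cap P_y,\qquad|W_y|\geq\eta_1D,\qquad\text{where }P_y=y+L_y^\perp.
\]

\textbf{Step II: matching the subspaces.} Now let $R=\{(x,y):y\in Y,\ x\in W_y\}$, and take $\alpha=\eta_1^2/4$. We obtain at least $\eta_2|E|D^2$ triples $(x,y_1,y_2)$. We claim that $P_{y_1}=P_{y_2}$ for each of them.

Let $L$ be the direction space of $R(y_1,y_2)=W_{y_1}\cap W_{y_2}$. By Lemma \ref{lem: biclique}, it is totally isotropic of dimension $m-1$. It is also orthogonal to $x-y_i$, because $y_i\in\cl(y_1,y_2)$. Since $W_{y_i}\subset P_{y_i}$, the subspace $L_{y_i}$ is orthogonal to both $L$ and $x-y_i$. Therefore $L+L_{y_i}$ is totally isotropic and orthogonal to $x-y_i$. As $Q(x-y_i)=t\neq0$, statement \eqref{eq: isotropic} forces $L_{y_i}=L$. Hence $P_{y_1}=P_{y_2}=x+L^\perp$.

\textbf{Step III: finding a dense piece.} Let $P$ range over the distinct affine subspaces $P_y$. Define
\[
Y_P=\{y\in Y:P_y=P\},\qquad r_P(x)=|\{y\in Y_P:x\in W_y\}|,\qquad X_P=\{x:r_P(x)\geq\eta_2D/4\}.
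\]
Both $X_P$ and $Y_P$ lie in $P$. By Step II and \eqref{eq: regular},
\[
\sum_P\sum_xr_P(x)^2\geq\eta_2|E|D^2,\qquad\sum_P\sum_xr_P(x)\leq2|E|D.
\]
The terms with $x\notin X_P$ contribute at most $\frac12\eta_2|E|D^2$ to the first sum. Since $r_P(x)\leq2D$, we deduce that
\[
\sum_P\sum_{x\in X_P}r_P(x)\geq\frac{\eta_2D}4|E|\geq\frac{\eta_2D}4\sum_P|Y_P|.
\]
So for some $P$ we have
\[
e(X_P,Y_P)\geq\sum_{x\in X_P}r_P(x)\geq\frac{\eta_2D}4\max(|X_P|,|Y_P|).
\]
The graph on $X_P\cup Y_P$ therefore has average degree at least $\eta_2D/8$. It contains a nonempty induced subgraph, on a set $Z$ say, of minimum degree at least $\eta_2D/16$.

\textbf{Step IV: projecting.} After a translation, we may write $P=L^\perp$ with $L$ totally isotropic of dimension $m-1$. Let $F=\pi(Z)\subset L^\perp/L$. By \eqref{eq: quotient}, choosing one point of $Z$ above each point of $F$ gives an induced copy of $G_t(F)$. The fibers of $\pi$ have $q^{m-1}$ points, so every vertex of $G_t(F)$ has degree at least $\eta_2D/(16q^{m-1})$. Lemma \ref{lem: mixing}, applied in the plane, gives
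\[
\frac{\eta_2D}{16q^{m-1}}\leq\frac{4|F|}{3q}+2\sqrt q.
\]
The left side exceeds $4\sqrt q$ when $C$ is large. Hence $|F|\gtrsim qD/q^{m-1}=|E|/q^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: upper}, $d\geq4$ case]
If some triple is shattered from outside, then both conclusions hold. Otherwise, Theorem \ref{thm: structure} gives an induced copy of a planar graph $G_t(F)$ with $|F|\gtrsim|E|/q^{m-1}$. In part (a) we have $|F|\gtrsim Cq^{15/8}$, and in part (b) we have $|F|\gtrsim Cq^{7/4}$. Now apply the case $d=2$.
\end{proof}

\begin{rmk}
Fix $q$ and the type of $Q$, and let $M_d$ be the largest size of a set in $\F_q^d$ whose distance graph has VC-dimension at most $2$. Theorem \ref{thm: main}(a) shows that $M_2\gtrsim q^{3/2}$. Together with Theorem \ref{thm: structure} and the preimage construction of Section 3, this gives
\[
M_d\approx q^{\frac d2-1}M_2
\]
for every even $d$. Any improvement of either planar bound thus carries over to all even dimensions.
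\end{rmk}

\section{Sharpness of the exponents}\label{sec: sharp}

Corollary \ref{cor: VC} follows from Theorem \ref{thm: upper}(a) together with cases (c) and (b) of Theorem \ref{thm: main}. It remains to prove the exact results.

\begin{proof}[Proof of Corollary \ref{cor: exact}]
The statement on Littlestone dimension follows from Theorems \ref{thm: main}(c) and \ref{thm: upper}(b).

In the plane, Theorem \ref{thm: main}(c) gives sets of size $q^{7/4-o(1)}$ with no $4$-cycle. By Lemma \ref{lem: no C4}, their closed neighborhoods have VC-dimension at most $2$.

Conversely, let $|E|>Cq^{7/4}$. Lemma \ref{lem: cubes} with $k=2$ gives an induced $4$-cycle $x_1,x_2,x_3,x_4$ in a graph $G_t(V)$ of minimum degree at least $7$. Let $T=\{x_1,x_2,x_3\}$. The closed neighborhoods of the four vertices of the cycle cut out $T$ and its three subsets of size two. For $i\neq j$, at most three neighbors of $x_i$ lie in $N[x_j]$, so each singleton is also cut out. The empty set is cut out because $|V|>3(q+2)$.
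\end{proof}

We finish with the gap that remains in Corollary \ref{cor: VC}. Suppose that $|E|>Cq^s$ forces VC-dimension $3$ in nonsplit planes over fields of square order $q=r^2$. The proof of Theorem \ref{thm: main} then shows that every set $A\subset\F_r$ with no $3$-corner satisfies
\[
|A|\leq Cr^{2s-3}.
\]
The value $s=15/8$ returns the classical bound $O(r^{3/4})$ for sets with no three-dimensional Hilbert cube. The value $s=11/6$ would show that the paraboloid of Lemma \ref{lem: paraboloid} is extremal up to a constant factor. In the other direction, any construction of sets without $3$-corners that improves the exponent $2/3$ would raise the exponent $11/6$. A larger subgroup will not help, since by Lemma \ref{lem: mixing} a subgroup missing $S_t$ has index $\gtrsim q^{1/2}$.

\begin{rmk}\label{rmk: Pham}
The exponent $13/7$ stated in \cite{Pham} is consistent with our examples. We have not used it, for the following reason. The argument in the arXiv version relies on a lower bound for the number of rhombi with one vertex in each of four arbitrary large sets, and that bound fails in this generality. In $\F_p^2$, take three copies of the strip $0\leq x_1\leq p/10$ and one copy of the strip $p/2\leq x_1\leq3p/5$. No parallelogram has one vertex in each of these sets.
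\end{rmk}

\end{document}
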